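\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title[Infinitely many solutions without symmetry]{Infinitely many solutions for a Liouville type equation with variable intensities and no symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Tzitz\'eica equation $-\Delta u=\rho^2(e^u-\tau e^{-2u})$ has a superlinear nonlinearity which is not odd. We prove that its Dirichlet problem has infinitely many solutions in every smooth bounded simply connected planar domain, for arbitrary smooth boundary data and every fixed $\rho$ below a threshold. On discs and nearby domains no smallness is needed. The same holds for the sinh-Poisson equation. The main tool is an estimate, uniform over all solutions, which confines the two vortex masses to narrow bands.
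\end{abstract}
\maketitle

\section{Introduction and main results}

The statistical description of planar flows carrying vortices of two intensities and opposite orientations \cite{Neri,PR} leads to the problem
\begin{equation}\label{p}
\left\{\begin{aligned}
-\Delta u&=\rho^2\left(e^{u}-\tau e^{-\ga u}\right)&&\hbox{in }\Omega,\\
u&=g&&\hbox{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\rho,\tau,\ga>0$, the domain $\Omega\subset\rr^2$ is smooth, bounded and simply connected, and $g\in C^\infty(\partial\Omega)$. For $\ga=1$ this is the sinh-Poisson equation, and for $\ga=2$ or $\ga=1/2$ it is the Tzitz\'eica equation. We ask how many solutions there are when \emph{all the data are fixed}.

The nonlinearity is superlinear at both $+\infty$ and $-\infty$. If it is odd and $g=0$, the symmetric mountain pass theorem \cite{AR} gives infinitely many solutions. Whether such problems have infinitely many solutions without oddness is a classical question. For general nonlinearities vanishing to higher order at the origin, Wang \cite{Wang} found three nontrivial solutions. Radial problems can be treated by ODE methods \cite{St82}. In general domains, infinitely many solutions are obtained by perturbation from symmetry: see \cite{BB,St80,Ra,BL} for lower order perturbations of a power, \cite{BGT} for inhomogeneous boundary data, and \cite{Su,Ta} for certain nonlinearities of exponential type. These perturbation results all require the leading part of the nonlinearity to be odd. This fails completely in \eqref{p} when $\ga\ne1$, since the two sides grow at different exponential rates. The recent preprint \cite{LL} announces a general theorem under the Ambrosetti--Rabinowitz condition. We do not use it, and we have checked neither its proof nor whether its hypotheses allow exponential growth.

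Much is known about \eqref{p} as $\rho\to0$. Pistoia and Ricciardi \cite{PR} built solutions from a positive and a negative Liouville bubble, with weights $1$ and $1/\ga$. Their masses
\[
M_1(u):=\rho^2\int_\Omega e^u\,dx,\qquad M_2(u):=\rho^2\tau\int_\Omega e^{-\ga u}\,dx
\]
tend to $8\pi$ and $8\pi/\ga$. Other multi-bubble solutions appear in \cite{BP,BPW}, and towers of bubbles in symmetric domains in \cite{GP,PR2}. Quantization of the masses along blow-up sequences of bounded mass is proved in \cite{JWYZ,JWY1} for $\ga=1$ and studied in \cite{JY} for $\ga=2$. In these constructions the admissible range of $\rho$ depends on the number of bubbles, so they do not give infinitely many solutions for any one $\rho$. Degree formulas such as those of \cite{JWY2,LLWYZ} prescribe the masses and leave $\rho$ undetermined.

We answer the question for $\ga\in\{1/2,1,2\}$ when $\rho$ is small, and for every $\rho$ when $\Omega$ is close to a disc. The substitution $v=-u/2$ turns the case $\ga=1/2$ into the case $\ga=2$, with new values of $\rho,\tau,g$. Therefore \emph{we assume throughout that $\ga\in\{1,2\}$}. Set
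\begin{equation}\label{def:L}
L:=\rho\int_{\partial\Omega}\left(e^{g/2}+\sqrt\tau\,e^{-\ga g/2}\right)ds
\end{equation}
and, for integers $k\ge1$,
\begin{equation}\label{def:m}
m_1^k:=8\pi k\Big(k+\frac{k-1}{\ga}\Big),\qquad m_2^k:=8\pi k\Big(k+1+\frac k\ga\Big).
\end{equation}
These numbers belong to $\frac{8\pi}\ga\zz$. They are the masses of a tower of $2k$ bubbles of alternating sign.

\begin{thm}\label{thm:main}
There are absolute constants $L_0,C>0$ such that the following holds whenever $L\le L_0$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{p} satisfies
\[
\dist\Big(M_i(u),\frac{8\pi}{\ga}\zz\Big)\le CL^2<\pi,\qquad i=1,2.
\]
\item[(ii)] For every $k\ge1$, problem \eqref{p} has a solution $u_k$ with $|M_i(u_k)-m_i^k|\le CL^2$, $i=1,2$.
\end{enumerate}
In particular \eqref{p} has infinitely many solutions, with $\max u_k\to+\infty$ and $\min u_k\to-\infty$ as $k\to\infty$.
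\end{thm}

For given $\Omega,g,\tau$, the hypothesis is an upper bound on $\rho$. The essential point is that this bound does not depend on $k$, and that (i) assumes no bound on the masses.

The second theorem allows large data. We denote the unit disc by $D$.

\begin{thm}\label{thm:disc}
Let $\rho,\tau,K>0$ be arbitrary. There exist $\eta>0$ and $k_0\ge1$ with the following property. Suppose that $\Omega=\varphi(D)$, where $\varphi$ is conformal, and that
\[
\|\varphi'-1\|_{C^1(\overline D)}\le\eta,\qquad\|g\circ\varphi\|_{C^2(\partial D)}\le K.
\]
Then for every $k\ge k_0$ problem \eqref{p} has a solution $u_k$ with $|M_i(u_k)-m_i^k|<\pi$, $i=1,2$. In particular, on any disc, \eqref{p} has infinitely many solutions for all $\rho,\tau>0$ and all smooth $g$.
\end{thm}

Apart from the announcement just mentioned, we know of no earlier result giving infinitely many solutions of an autonomous superlinear Dirichlet problem in general simply connected domains when the nonlinearity grows at different rates at $\pm\infty$. We do not treat other values of $\ga$, multiply connected domains, or large $\rho$ in domains far from a disc.

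Each solution constructed in \cite{PR} is a superposition of bubbles of the two signs, with weights $1$ and $1/\ga$, labelled by its two masses. There the label is asymptotic as $\rho\to0$. We show that it is an integer invariant at fixed $\rho$. Towers of bubbles, which are easily counted on the disc for very small $\rho$, can then be continued to the given domain and the given $\rho$, because different towers can never meet and cancel.

The invariant comes from the zero curvature form of the equation \cite{Mi,BPeW}. We use Uhlenbeck's extended solution \cite{Uh} and the principle that the energy of a harmonic sphere is the degree of its extended solution \cite{Se}. Harmonic maps were used for the quantization of blow-up in \cite{JWYZ}. Our observation is that the Dirichlet condition nearly closes the disc into a sphere, however large the normal derivative of $u$ may be. For a single exponential and mass below $8\pi$, a gap of this kind follows from Bol's inequality \cite{Ba}.

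Section~\ref{sec:setting} transfers the problem to the disc and attaches an index to each pair of masses. The mass gaps are proved in Section~\ref{sec:gaps}. In Section~\ref{sec:reduced} we compute the parity of the index from the radial problem and deduce Theorem~\ref{thm:main}. Section~\ref{sec:disc} contains the proof of Theorem~\ref{thm:disc}. A compactness statement for solutions of bounded mass is proved in the Appendix.

\section{Setting of the problem}\label{sec:setting}

We identify $\rr^2$ with $\mathbb C$ and write $z=x_1+ix_2=re^{it}$.

\subsection{Transfer to the disc}
Let $\cP$ be the set of pairs $(a,b)$ of functions which are holomorphic in $D$, and smooth and zero-free in $\overline D$. We give $\cP$ the $C^1(\overline D)$ topology. For $(a,b)\in\cP$ consider
\begin{equation}\label{pab}
-\Delta u=|a|^2e^u-|b|^2e^{-\ga u}\quad\hbox{in }D,\qquad u=0\quad\hbox{on }\partial D,
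\end{equation}
and set
\[
M_1(u)=\int_D|a|^2e^u,\qquad M_2(u)=\int_D|b|^2e^{-\ga u},\qquad L=\int_{\partial D}(|a|+|b|).
\]
Continuous weak solutions are smooth in $\overline D$, and they satisfy
\begin{equation}\label{flux}
\int_0^{2\pi}u_r(e^{it})\,dt=M_2(u)-M_1(u).
\end{equation}

Let $\varphi:D\to\Omega$ be conformal. By the Kellogg--Warschawski theorem \cite{Po}, it is smooth in $\overline D$ and $\varphi'\neq0$ there. Let $\psi$ be holomorphic with $2\re\psi=g\circ\varphi$ on $\partial D$ and $\psi(0)\in\rr$. Then $U$ solves \eqref{p} if and only if $u=U\circ\varphi-2\re\psi$ solves \eqref{pab} with
\begin{equation}\label{def:ab}
a=\rho\,\varphi'e^{\psi},\qquad b=\rho\sqrt\tau\,\varphi'e^{-\ga\psi}.
\end{equation}
The quantities $M_1,M_2,L$ agree with those of the Introduction.

\subsection{The index}
Let $X=C(\overline D)$. Solutions of \eqref{pab} are the fixed points of the completely continuous map
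\[
\cT_{a,b}(u)=(-\Delta)^{-1}\left(|a|^2e^u-|b|^2e^{-\ga u}\right),
\]
where the inverse is taken with zero boundary values.

We use the Leray--Schauder fixed point index \cite{GD}. It is defined on any open set in which the fixed points form a compact set, and it has the following properties.
\begin{itemize}
\item It vanishes if there are no fixed points.
\item It is constant on the slices of an open subset of $[0,1]\times X$ in which the fixed points of a completely continuous homotopy form a compact set.
\item It can be computed in any closed subspace containing the range of the map.
\item It is additive, and equals $\pm1$ at a nondegenerate fixed point.
\end{itemize}

For $k\ge1$ define
\[
\cU_k(a,b)=\left\{u\in X:\ |M_i(u)-m_i^k|<\pi,\ i=1,2\right\}.
\]
We call $(a,b)$ \emph{$k$-admissible} if no solution of \eqref{pab} satisfies $\max_i|M_i(u)-m_i^k|=\pi$.

\begin{lemma}\label{lem:index}
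If $(a,b)$ is $k$-admissible, the index $d_k(a,b)$ of $\cT_{a,b}$ on $\cU_k(a,b)$ is defined. It is constant along every continuous path of $k$-admissible pairs.
\end{lemma}

\begin{proof}
Let $(a_s,b_s)$, $s\in[0,1]$, be such a path. Consider the pairs $(s,u)$ for which $u$ is a solution and $\max_i|M_i(u)-m_i^k|\le\pi$. They form a closed set, which is bounded by Proposition~\ref{prop:compact} and hence compact. By admissibility, this is the set of fixed points in the open set $\{(s,u):u\in\cU_k(a_s,b_s)\}$.
\end{proof}

\section{The mass gaps}\label{sec:gaps}

For a solution $u$ of \eqref{pab}, let $\vartheta(t)=\int_0^tu_r(e^{is})\,ds$ and
\begin{equation}\label{def:omega}
\omega(u):=\max_{0\le t\le2\pi}\left(\Big|\int_0^ta(e^{is})e^{is+i\vartheta(s)/2}ds\Big|
+\Big|\int_0^tb(e^{is})e^{is-i\ga\vartheta(s)/2}ds\Big|\right).
\end{equation}
Clearly $\omega(u)\le L$. This section is devoted to the following estimate.

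\begin{prop}\label{prop:gap}
There are absolute constants $c_*,C_*>0$ such that, if $(a,b)\in\cP$ and $u$ is a solution of \eqref{pab} with $\omega(u)(1+L)\le c_*$, then
\[
\dist\Big(M_i(u),\frac{8\pi}\ga\zz\Big)\le C_*\,\omega(u)\,L(1+L),\qquad i=1,2.
\]
\end{prop}

The proof takes three lemmas. In this section $C$ denotes absolute constants, and $|\cdot|$ is the operator norm on matrices.

\subsection{The flat connection}
We use square matrices of size $\ga+1$, with indices $j=0,\dots,\ga$ taken modulo $\ga+1$. Let $E_j$ have the entry $1$ in position $(j+1,j)$ and zeros elsewhere. Define
\[
w_j=\frac12\Big(j-\frac\ga2\Big)u,\qquad W=\operatorname{diag}(w_0,\dots,w_\ga),
\]
\[
c_j=\sqrt{\ga/8}\;a\quad(j<\ga),\qquad c_\ga=\sqrt{\ga/8}\;b,\qquad q_j=c_je^{w_{j+1}-w_j}.
\]
Since $w_{j+1}-w_j=u/2$ for $j<\ga$ and $w_0-w_\ga=-\ga u/2$, we have
\begin{equation}\label{qj}
|q_j|^2=\frac\ga8|a|^2e^u\quad(j<\ga),\qquad|q_\ga|^2=\frac\ga8|b|^2e^{-\ga u}.
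\end{equation}

Fix $i\in\{1,2\}$. Put $l=0$ if $i=1$ and $l=\ga$ if $i=2$, so that $\int_D|q_l|^2=\frac\ga8M_i(u)$. For $\theta\in S^1=\rr/2\pi\zz$ set
\[
\Phi_\theta=e^{i\theta}q_lE_l+\sum_{j\ne l}q_jE_j,\qquad
\alpha_\theta=(W_z+\Phi_\theta)\,dz-(W_{\bar z}+\Phi_\theta^*)\,d\bar z .
\]
The form $\alpha_\theta$ takes values in the traceless skew-Hermitian matrices.

\begin{lemma}\label{lem:flat}
There is a smooth family of maps $F_\theta:\overline D\to SU(\ga+1)$, $\theta\in S^1$, with $F_\theta^{-1}dF_\theta=\alpha_\theta$ and $F_\theta(1)=I$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\theta$ and $\alpha_\theta=P\,dz+Q\,d\bar z$. Since $D$ is simply connected, it suffices to check that $P_{\bar z}-Q_z=[P,Q]$. The $c_j$ are holomorphic, so $\Phi_{\bar z}=[W_{\bar z},\Phi]$ and $(\Phi^*)_z=-[W_z,\Phi^*]$. The condition therefore reduces to $2W_{z\bar z}=-[\Phi,\Phi^*]$. Both sides are diagonal, and the equality reads
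\[
-\Delta w_j=2\left(|q_{j-1}|^2-|q_j|^2\right),\qquad j=0,\dots,\ga.
\]
By \eqref{qj}, for $j=0$ and $j=\ga$ this is equation \eqref{pab}. The only other case is $\ga=2$, $j=1$, where both sides vanish.
\end{proof}

This is the step which requires $\ga\in\{1,2\}$.

\subsection{The mass as a degree}
Define $S:\overline D\times S^1\to SU(\ga+1)$ by $S(z,\theta)=F_\theta(z)F_0(z)^{-1}$. We write $d$ for the differential in $z$ and $\mathbf d$ for the full differential, and we set
\[
\beta=S^{-1}dS,\qquad\xi=S^{-1}\partial_\theta S.
\]
Then $\beta=F_0(\alpha_\theta-\alpha_0)F_0^{-1}$, that is,
\begin{equation}\label{beta}
\beta=F_0\left[(e^{i\theta}-1)q_lE_l\,dz-(e^{-i\theta}-1)\bar q_lE_l^*\,d\bar z\right]F_0^{-1}.
\end{equation}

\begin{lemma}\label{lem:WZ}
With the orientation $d\theta\wedge dx_1\wedge dx_2$,
\[
\int_{D\times S^1}\tr(S^{-1}\mathbf dS)^3=3\pi\ga\,M_i(u)+3\int_0^{2\pi}\Big(\int_{\partial D}\tr(\xi\beta)\Big)d\theta.
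\]
\end{lemma}

\begin{proof}
We have $\tr(S^{-1}\mathbf dS)^3=3\,d\theta\wedge\tr(\xi\,\beta\wedge\beta)$. The identities $d\beta=-\beta\wedge\beta$ and $d\xi=\partial_\theta\beta+[\xi,\beta]$ give
\[
d\tr(\xi\beta)=\tr(\partial_\theta\beta\wedge\beta)+\tr(\xi\,\beta\wedge\beta).
\]
Since $\tr(E_lE_l^*)=1$, formula \eqref{beta} yields
\[
\tr(\partial_\theta\beta\wedge\beta)=-2i(1-\cos\theta)|q_l|^2dz\wedge d\bar z=-4(1-\cos\theta)|q_l|^2dx_1\wedge dx_2.
\]
By Stokes' theorem,
\[
\int_D\tr(\xi\,\beta\wedge\beta)=\int_{\partial D}\tr(\xi\beta)+\frac\ga2(1-\cos\theta)M_i(u).
\]
Integration in $\theta$ gives the result.
\end{proof}

\subsection{The boundary values}
On $\partial D$ the normal derivative of $u$ enters $\alpha_\theta$ only through a diagonal term independent of $\theta$. This term cancels in $S$.

\begin{lemma}\label{lem:bdry}
On $\partial D\times S^1$ we have
\[
|\partial_\theta S|+|S-I|\le C\omega(u)(1+L),\qquad\int_0^{2\pi}|\partial_tS(e^{it},\theta)|\,dt\le CL.
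\]
\end{lemma}

\begin{proof}
On $\partial D$ we have $W=0$, hence $q_j=c_j$. The second estimate follows from \eqref{beta}. Moreover, along $z=e^{it}$,
\[
\alpha_\theta(\partial_t)=iW_r+iz\Phi_\theta-(iz\Phi_\theta)^*.
\]
For $0\le t\le2\pi$ define the diagonal unitary matrix $\Theta(t)=\exp\big(i\int_0^tW_r(e^{is})\,ds\big)$, and write $F_\theta(e^{it})=\Psi(t,\theta)\Theta(t)$. Then $\Psi$ is unitary, $\Psi(0,\theta)=I$, and
\[
\partial_t\Psi=\Psi B,\qquad B=\Theta\left[iz\Phi_\theta-(iz\Phi_\theta)^*\right]\Theta^{-1},\qquad\int_0^{2\pi}|B|\,dt\le CL.
\]
Also $S(e^{it},\theta)=\Psi(t,\theta)\Psi(t,0)^{-1}$, so $|\partial_\theta S|=|\partial_\theta\Psi|$.

The matrix $\Theta E_l\Theta^{-1}$ equals $e^{i\vartheta/2}E_l$ if $l=0$, and $e^{-i\ga\vartheta/2}E_l$ if $l=\ga$. By \eqref{def:omega}, the primitive $A(t,\theta)=\int_0^t\partial_\theta B\,ds$ therefore satisfies $|A|\le C\omega(u)$. We have $\partial_t(\partial_\theta\Psi\,\Psi^{-1})=\Psi(\partial_\theta B)\Psi^{-1}$, and an integration by parts gives
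\[
\partial_\theta\Psi\,\Psi^{-1}=\Psi A\Psi^{-1}-\int_0^t\Psi[B,A]\Psi^{-1}ds.
\]
Hence $|\partial_\theta S|\le C\omega(u)(1+L)$. The bound for $S-I$ follows because $S(z,0)=I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We use the following standard fact \cite{BS}. If $N$ is a closed oriented three-manifold and $\widetilde S:N\to SU(n)$ is smooth, then
\begin{equation}\label{integral}
\int_N\tr(\widetilde S^{-1}\mathbf d\widetilde S)^3\in24\pi^2\zz.
\end{equation}
By approximation this holds for Lipschitz maps.

Choose $c_*$ so small that Lemma~\ref{lem:bdry} gives $|S-I|\le1/2$ on $\partial D\times S^1$. There we can write $S=\exp Y$, where $Y=\log S$ is traceless and skew-Hermitian, $|Y|\le C|S-I|$, and each first derivative of $Y$ is bounded by $C$ times the corresponding derivative of $S$. Extend $S$ by
\[
\widetilde S(re^{it},\theta)=\exp\left((2-r)Y(e^{it},\theta)\right)\quad(1\le r\le2),\qquad\widetilde S=I\quad(r\ge2).
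\]
This is a Lipschitz map on $S^2\times S^1$. By Lemma~\ref{lem:bdry}, the region $1\le r\le2$ contributes to \eqref{integral} at most
\[
C\int_0^{2\pi}\!\!\int_0^{2\pi}|S-I|\,|\partial_\theta S|\,|\partial_tS|\,dt\,d\theta\le C\omega(u)(1+L)L.
\]
The boundary term in Lemma~\ref{lem:WZ} obeys the same bound, since $|\xi|=|\partial_\theta S|$ and $|\beta(\partial_t)|=|\partial_tS|$. Thus
\[
\dist\left(3\pi\ga M_i(u),24\pi^2\zz\right)\le C\omega(u)L(1+L),
\]
which is the assertion.
\end{proof}

\section{The reduced problem}\label{sec:reduced}

We now study constant pairs $(a,b)=(\eps,\eps)$, for which \eqref{pab} becomes
\begin{equation}\label{peps}
-\Delta u=\eps^2f(u)\quad\hbox{in }D,\qquad u=0\quad\hbox{on }\partial D,\qquad f(u):=e^u-e^{-\ga u}.
\end{equation}
Fix $L_0\in(0,1]$ with $2L_0\le c_*$ and $2C_*L_0^2<\pi$. Since $\omega(u)\le L$, Proposition~\ref{prop:gap} shows that
\begin{equation}\label{gapL}
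L\le L_0\quad\Longrightarrow\quad\dist\Big(M_i(u),\frac{8\pi}\ga\zz\Big)\le2C_*L^2<\pi
\end{equation}
for every solution of \eqref{pab}. The numbers $m_i^k$ lie in this lattice, whose spacing is at least $4\pi$. Hence every pair with $L\le L_0$ is $k$-admissible for all $k$. In particular $d_k(\eps,\eps)$ is defined when $4\pi\eps\le L_0$.

\begin{prop}\label{prop:odd}
For every $k\ge1$ there are arbitrarily small $\eps>0$ such that $d_k(\eps,\eps)$ is odd.
\end{prop}

We first reduce to radial functions. This is a case of a general property of circle actions \cite{IV}. We include a short proof, which adds the generator of the action to the equation, in the spirit of \cite{Da}.

\begin{lemma}\label{lem:radial}
Let $4\pi\eps\le L_0$, and let $X_{\rm rad}\subset X$ be the subspace of radial functions. Then $d_k(\eps,\eps)$ is the index of $\cT_{\eps,\eps}|_{X_{\rm rad}}$ on $\cU_k(\eps,\eps)\cap X_{\rm rad}$.
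\end{lemma}

\begin{proof}
Let $\mathcal R=x_1\partial_2-x_2\partial_1$, and let $\Pi u$ be the angular average of $u$. For $\lambda,s\in[0,1]$ consider the completely continuous maps
\[
u\mapsto(-\Delta+\lambda\mathcal R)^{-1}\eps^2\left[(1-s)f(u)+sf(\Pi u)\right],
\]
again with zero boundary values. If $u$ is a fixed point, then $u\in W^{2,2}$ and $\mathcal Ru\in H^1_0(D)$. Test the equation with $\mathcal Ru$. By rotation invariance, the integrals of $\nabla u\cdot\nabla\mathcal Ru$, $f(u)\mathcal Ru$ and $f(\Pi u)\mathcal Ru$ vanish. Hence $\lambda\int_D|\mathcal Ru|^2=0$. So for $\lambda>0$ the fixed points are exactly the radial solutions of \eqref{peps}.

Move $\lambda$ from $0$ to $1$ with $s=0$, and then $s$ from $0$ to $1$ with $\lambda=1$. The fixed points of this homotopy in $\cU_k(\eps,\eps)$ form a compact set, so the index does not change. The final map takes values in $X_{\rm rad}$, and it coincides there with $\cT_{\eps,\eps}$.
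\end{proof}

For $c\neq0$ let $y=y(r;c)$ solve
\[
y''+\frac{y'}r+f(y)=0,\qquad y(0)=c,\quad y'(0)=0.
\]
The quantity $\frac12y'^2+\int_0^yf$ is nonincreasing, so $y$ exists for all $r$, and it is uniformly bounded for $|c|\le1$. Since $f(y)/y\ge1$, Sturm comparison shows that $y$ has infinitely many zeros $R_1(c)<R_2(c)<\cdots$. They are simple, and therefore smooth functions of $c\ne0$. Sturm comparison also gives $r_*>0$ such that
\begin{equation}\label{rstar}
R_1(c)\ge r_*\qquad\hbox{for }0<|c|\le1.
\end{equation}
The nonzero radial solutions of \eqref{peps} are the functions $y(\eps r;c)$ with $\eps=R_j(c)$ for some $j$.

Put $r_0=\min\{r_*/2,1/10\}$, $R_0=s_0=0$, and $s_j=R_j|y'(R_j)|$. On $I_j=(R_{j-1},R_j)$ let $\kappa_j=1$ if $y>0$ and $\kappa_j=\ga$ if $y<0$. The function $ry'$ is monotone on $I_j$, and
\begin{equation}\label{zonemass}
\int_{\{|x|\in I_j\}}|f(y)|\,dx=2\pi(s_{j-1}+s_j).
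\end{equation}
The next lemma expresses that each nodal zone carries one Liouville bubble, of weight $1$ or $1/\ga$ according to its sign, as in \cite{PR,PR2}.

\begin{lemma}\label{lem:slopes}
\begin{enumerate}
\item[(i)] If $R_j(c)\le r_0$, then $|s_n-s_{n-1}-4/\kappa_n|\le3R_n$ for $n=1,\dots,j$. In particular $s_j\ge j$.
\item[(ii)] For every $j$ we have $R_j(c)\to0$ as $c\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $I_n$ let $\kappa=\kappa_n$ and $w=\kappa|y|$. Then $(rw')'=-\kappa r(e^w-\chi)$ for a function $\chi$ with $0<\chi\le1$. Set
\[
\cE=\left((rw'+2)^2+2\kappa r^2e^w\right)^{1/2}.
\]
Differentiation gives $(\cE^2)'=2\kappa r\chi(rw'+2)$, whence
\begin{equation}\label{E}
|\cE'|\le2r.
\end{equation}
At the two endpoints of $I_n$, $\cE^2$ equals $(\kappa s_{n-1}+2)^2+2\kappa R_{n-1}^2$ and $(\kappa s_n-2)^2+2\kappa R_n^2$, respectively. If $R_n\le1$, it follows that
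\begin{equation}\label{reflect}
\big|\,|\kappa s_n-2|-\kappa s_{n-1}-2\,\big|\le R_n^2+2R_n\le3R_n.
\end{equation}

Proof of (i). By \eqref{rstar}, $|c|>1$. We claim that $s_1>1/2$. Otherwise $r|y'|\le1/2$ on $I_1$, so $|y|\le\frac12\log(R_1/r)$ and $|f(y)|\le e^{2|y|}\le R_1/r$. Integrating the equation gives $|y'|\le R_1$ and $|c|\le R_1^2<1$, a contradiction.

If $\kappa s_n\le2$, then \eqref{reflect} gives $s_{n-1}+s_n\le3/10$. This is impossible when $s_{n-1}>1/2$ or $s_n>1/2$. Starting from $n=1$, we conclude inductively that $\kappa s_n>2$ and $|s_n-s_{n-1}-4/\kappa|\le3R_n$. In particular $s_n\ge s_{n-1}+1$.

Proof of (ii). Let $j$ be the least index for which the assertion fails. There are $\delta\in(0,r_0)$ and a sequence $c\to+\infty$ along which $R_{j-1}\to0$ and $R_j>\delta$. By (i), the numbers $s_1,\dots,s_{j-1}$ stay bounded. By \eqref{E}, $\cE$ stays bounded on $(R_{j-1},\delta]$. Hence $y(\delta)$ and $y'(\delta)$ are bounded, and so is $\int_{|x|<\delta}|f(y)|$. Note also that $e^y+e^{-\ga y}\le|f(y)|+2$.

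The functions $y(\delta|x|)-y(\delta)$ thus solve \eqref{ph} with bounded masses. The coefficients are the constants $\delta^2e^{y(\delta)}$ and $\delta^2e^{-\ga y(\delta)}$, which stay in a compact subset of $(0,\infty)$. By Proposition~\ref{prop:compact} these functions are bounded, which contradicts $c\to+\infty$.
\end{proof}

\begin{lemma}\label{lem:identify}
Fix $k\ge1$. For all small $\eps>0$, the radial solutions of \eqref{peps} in $\cU_k(\eps,\eps)$ are exactly the functions $y(\eps r;c)$ with $c>0$ and $R_{2k}(c)=\eps$.
\end{lemma}

\begin{proof}
Write $\bar\ga=1+1/\ga$, so that $m_2^k-m_1^k=8\pi k\bar\ga$. Error terms may depend on $k$.

Suppose that $c>0$ and $R_{2k}(c)=\eps$. By Lemma~\ref{lem:slopes},
\[
s_{2n}=4n\bar\ga+O(\eps),\qquad s_{2n+1}=4n\bar\ga+4+O(\eps)
\]
for all indices up to $2k$. In each zone the smaller of the two exponentials is at most $1$. Summing \eqref{zonemass} over the positive zones, we get
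\[
M_1=2\pi\sum_{n=0}^{k-1}(8n\bar\ga+4)+O(\eps)=m_1^k+O(\eps).
\]
By \eqref{flux}, $M_2=M_1+2\pi s_{2k}=m_2^k+O(\eps)$. So the solution lies in $\cU_k(\eps,\eps)$.

Conversely, take a radial solution in $\cU_k(\eps,\eps)$. It is not zero when $\eps$ is small, so $\eps=R_j(c)$ for some $j$ and $c\neq0$. By \eqref{flux}, $|u_r(1)-4k\bar\ga|<1$. Hence the last zone is negative and $|s_j-4k\bar\ga|<1$. Lemma~\ref{lem:slopes} then bounds $j$ in terms of $k$ and gives $s_j=\sum_{n\le j}4/\kappa_n+O(\eps)$. For alternating zones ending with a negative one, this sum depends only on $j$. It increases by at least $2$ with each unit increase of $j$, and it equals $4k\bar\ga$ for $j=2k$. Thus $j=2k$, and consequently $c>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
By Sard's theorem, we may take $\eps$ arbitrarily small and a regular value of $R_{2k}$ on $(0,\infty)$. By \eqref{rstar} and Lemma~\ref{lem:slopes}, $R_{2k}(c)>\eps$ for $c\le1$ and $R_{2k}(c)<\eps$ for large $c$. So the equation $R_{2k}(c)=\eps$ has a finite, odd number of positive roots.

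At each root, differentiation of $y(R_{2k}(c);c)=0$ gives
\[
\partial_cy(\eps;c)=-y'(\eps;c)R_{2k}'(c)\ne0.
\]
The regular radial solutions of the linearized equation are the multiples of $\partial_cy(\eps r;c)$. Hence each root gives a nondegenerate fixed point in $X_{\rm rad}$, of index $\pm1$. Lemmas~\ref{lem:radial} and~\ref{lem:identify} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(a,b)$ be given by \eqref{def:ab}. Part (i) is \eqref{gapL}.

To prove (ii), fix $k$, and take $\eps$ as in Proposition~\ref{prop:odd} with $4\pi\eps\le L_0$. First follow the path $(a(sz),b(sz))$, with $s$ decreasing from $1$ to $0$. Since $|a|$ and $|b|$ are subharmonic, $L$ does not increase. Next rotate the constants $a(0),b(0)$ to positive numbers, and join the resulting pair to $(\eps,\eps)$ by a segment. Along the whole path $L\le L_0$, so every pair is $k$-admissible.

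By Lemma~\ref{lem:index}, $d_k(a,b)=d_k(\eps,\eps)\ne0$. Hence there is a solution $u_k\in\cU_k(a,b)$, and (i) improves the bound $\pi$ to $2C_*L^2$. Finally, both masses of $u_k$ tend to infinity while the data are fixed. This forces $\max u_k\to+\infty$ and $\min u_k\to-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:disc}}\label{sec:disc}

When $L$ is large, we make $\omega(u)$ small by showing that the integrands in \eqref{def:omega} oscillate rapidly. For $K\ge1$ and $0<\eta\le1/2$, let $\cP(K,\eta)$ consist of the pairs
\[
a=\rho_1He^{\psi},\qquad b=\rho_2He^{-\ga\psi},
\]
where $H,\psi$ are holomorphic in $D$ and smooth in $\overline D$, and
\[
0<\rho_1,\rho_2\le K,\qquad\|\psi\|_{C^1(\overline D)}\le K,\qquad\|H-1\|_{C^1(\overline D)}\le\eta.
\]
In this section $C$ and the $O(\cdot)$ terms depend only on $K$. In particular, $L$ and the $C^1$ norms of $a$ and $b$ are at most $C$.

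\begin{prop}\label{prop:admissible}
For every $K\ge1$ there exist $\eta>0$ and $k_0$ such that every pair in $\cP(K,\eta)$ is $k$-admissible for all $k\ge k_0$.
\end{prop}

The reason is that the masses \eqref{def:m} give near equality in the Cauchy--Schwarz inequality for the normal derivative.

\begin{lemma}\label{lem:variance}
Let $(a,b)\in\cP(K,\eta)$, and let $u$ solve \eqref{pab} with $|M_i(u)-m_i^k|\le\pi$, $i=1,2$. Then the mean value $\sigma$ of $u_r$ on $\partial D$ satisfies
\[
\sigma\ge k,\qquad\int_{\partial D}(u_r-\sigma)^2\le C(\eta k^2+k).
\]
\end{lemma}

\begin{proof}
Recall that $\bar\ga=1+1/\ga$. By \eqref{flux}, $|\sigma-4k\bar\ga|\le1$, which gives the first inequality. Let $V(x,u)=|a|^2e^u+\ga^{-1}|b|^2e^{-\ga u}$. Since $m_1^k+m_2^k/\ga=8\pi k^2\bar\ga^2$, we have $\int_DV=8\pi k^2\bar\ga^2+O(1)$.

The Pohozaev identity \eqref{poho} on $D$, with the vector field $Z(x)=x$, yields
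\[
\frac12\int_{\partial D}u_r^2\le\int_D(2V+x\cdot\nabla_xV).
\]
With the harmonic function $v=2\re(z\psi')$ we can write
\[
x\cdot\nabla_xV=(x\cdot\nabla\log|H|^2)V-v\Delta u.
\]
The first term is at most $C\eta V$. As $u=0$ on $\partial D$, we have $\int_Dv\Delta u=\int_{\partial D}vu_r$. Therefore
\[
\int_{\partial D}u_r^2\le32\pi k^2\bar\ga^2+C\left(\eta k^2+1+\|u_r\|_{L^2(\partial D)}\right).
\]
This first gives $\|u_r\|_{L^2(\partial D)}\le Ck$. Subtracting $2\pi\sigma^2=32\pi k^2\bar\ga^2+O(k)$ then gives the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible}]
Let $u$ be as in Lemma~\ref{lem:variance}. Each integral in \eqref{def:omega} has the form $\int_0^tq\,e^{i\nu\vartheta}ds$, with $\|q\|_{C^1}\le C$ and $\nu\in\{1/2,-\ga/2\}$. Since $\vartheta'=u_r$, we have
\[
e^{i\nu\vartheta}=\frac1{i\nu\sigma}\big(e^{i\nu\vartheta}\big)'-\frac{u_r-\sigma}{\sigma}\,e^{i\nu\vartheta}.
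\]
Integrating the first term by parts, we obtain
\[
\omega(u)\le\frac C\sigma\left(1+\|u_r-\sigma\|_{L^1(\partial D)}\right)\le C\left(\eta^{1/2}+k^{-1/2}\right).
\]
Choose $\eta$ so small and $k_0$ so large that, for $k\ge k_0$,
\[
\omega(u)(1+L)\le c_*,\qquad C_*\omega(u)L(1+L)<\pi.
\]
By Proposition~\ref{prop:gap}, each $M_i(u)$ is at distance less than $\pi$ from $\frac{8\pi}\ga\zz$. The nearest lattice point is $m_i^k$, so $\max_i|M_i(u)-m_i^k|<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
By Schauder estimates, the function $\psi$ in \eqref{def:ab} is bounded in $C^1(\overline D)$ in terms of $\|g\circ\varphi\|_{C^2(\partial D)}$. Hence the pair \eqref{def:ab} belongs to $\cP(K',\eta)$, with $H=\varphi'$ and with $K'$ depending only on $\rho,\tau,K$. Take $\eta$ and $k_0$ from Proposition~\ref{prop:admissible} for this $K'$.

Fix $k\ge k_0$, and choose $\eps\le1$ as in Proposition~\ref{prop:odd}. Deform $(H,\psi,\rho_1,\rho_2)$ linearly to $(1,0,\eps,\eps)$. This path stays in $\cP(K',\eta)$, so it consists of $k$-admissible pairs. By Lemma~\ref{lem:index}, $d_k(a,b)=d_k(\eps,\eps)\neq0$, and there is a solution in $\cU_k(a,b)$. The last assertion of the theorem follows by rescaling a given disc to $D$.
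\end{proof}

\section{Appendix}

We prove the compactness statement used above, for the problem
\begin{equation}\label{ph}
-\Delta u=h_1e^u-h_2e^{-\ga u}\quad\hbox{in }D,\qquad u=0\quad\hbox{on }\partial D.
\end{equation}
The argument is the standard blow-up analysis of \cite{BM,OS,RT}; see also the Appendix of \cite{PR}.

Let $V(x,u)=h_1e^u+\ga^{-1}h_2e^{-\ga u}$. Let $Z$ be a holomorphic vector field and $\mathcal O\subset D$ a piecewise smooth domain with outer normal $\nu$. Multiplying \eqref{ph} by $Z\cdot\nabla u$ gives the Pohozaev identity
\begin{equation}\label{poho}
\int_{\mathcal O}\left(V\dv Z+Z\cdot\nabla_xV\right)
=\int_{\partial\mathcal O}\Big[(Z\cdot\nabla u)u_\nu+\Big(V-\frac{|\nabla u|^2}2\Big)Z\cdot\nu\Big].
\end{equation}

\begin{prop}\label{prop:compact}
Let $h_1,h_2$ range in a compact set of positive functions in $C^1(\overline D)$, and let $M>0$. Then the solutions of \eqref{ph} with $\int_D(h_1e^u+h_2e^{-\ga u})\le M$ are uniformly bounded.
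\end{prop}

\begin{proof}
The Green function of $D$ satisfies $0\le G(x,y)\le\frac1{2\pi}\log\frac2{|x-y|}$. Write $G\zeta$ for the Green potential of $\zeta\in L^1(D)$. By Jensen's inequality,
\begin{equation}\label{BM}
\int_De^{q|G\zeta|}\le C\qquad\hbox{if }q\|\zeta\|_1\le2\pi.
\end{equation}

Take a sequence of solutions $u_n$, with coefficients $h_i^n$. Passing to a subsequence, $h_i^n\to h_i$ in $C^1$, and the measures $h_1^ne^{u_n}dx$ and $h_2^ne^{-\ga u_n}dx$ converge weakly on $\overline D$ to $\mu_1$ and $\mu_2$. Let $\Sigma\subset\overline D$ be the finite set of points where $\mu_1+\mu_2$ has an atom of size at least $\pi/\ga$.

Near a point outside $\Sigma$, split $u_n$ into the potential of the nearby mass and a locally bounded remainder. By \eqref{BM}, $e^{\ga|u_n|}$ is locally bounded in $L^2$. Elliptic estimates then give, along a subsequence, $u_n\to u$ in $C^1_{\rm loc}(\overline D\setminus\Sigma)$. It remains to show that $\Sigma$ is empty.

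Both $e^u$ and $e^{-\ga u}$ are integrable. Since $G(x,\cdot)$ vanishes on $\partial D$,
\[
u=\sum_{p\in\Sigma\cap D}(\mu_1-\mu_2)(\{p\})\,G(\cdot,p)+G\left(h_1e^u-h_2e^{-\ga u}\right).
\]
Suppose that $p\in\Sigma$, and let $n_i=\mu_i(\{p\})$. Put $m=n_1-n_2$ if $p\in D$, and $m=0$ if $p\in\partial D$. Near $p$ write
\[
u=\frac m{2\pi}\log\frac1{|x-p|}+w.
\]
An integrable function is the sum of a bounded one and one of small $L^1$ norm. So \eqref{BM} shows that $e^{|w|}\in L^q$ near $p$ for every finite $q$.

If $m\ge0$, then $e^{-\ga u}\in L^2$ near $p$. Hence $w$ is bounded below near $p$, and the integrability of $e^u$ forces $m<4\pi$. The case $m\le0$ is symmetric. Thus
\begin{equation}\label{mrange}
-4\pi/\ga<m<4\pi.
\end{equation}
By H\"older's inequality, both exponentials now belong to $L^q$ near $p$ for some $q>1$, and so $w\in H^1$ near $p$. Consequently there are radii $r\to0$ along which
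\[
r\int_{\partial B_r(p)\cap D}\left(|\nabla w|^2+V(x,u)\right)\to0.
\]

Apply \eqref{poho} to $u_n$ on $B_r(p)\cap D$. If $p\in D$, take $Z=z-p$. If $p\in\partial D$, take $Z=(z^2-p^2)/(2p)$, which is tangent to $\partial D$, so that $\partial D$ contributes nothing. In both cases $|Z|=O(r)$ and $\dv Z=2+O(r)$. Letting $n\to\infty$ and then $r\to0$ along the chosen radii, we obtain
\[
m^2=8\pi\left(n_1+n_2/\ga\right).
\]
If $m=0$, then $n_1=n_2=0$, contrary to $p\in\Sigma$. If $m>0$, then $n_1\ge m$, so $m\ge8\pi$. If $m<0$, then $n_2\ge|m|$, so $m\le-8\pi/\ga$. The last two alternatives contradict \eqref{mrange}. Hence $\Sigma=\emptyset$.
\end{proof}

\end{document}
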